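\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{fact}[teo]{Fact}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Cor}[teo]{Corollary}
\newtheorem{Question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Notation}[teo]{Notation}
\newtheorem{remark}[teo]{Remark}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{\,#1\,\right\}}
\newcommand{\en}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}

\title{Saturation of quotient C*-algebras and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We revisit the theorem of Eagle and Vignati on countable degree-$1$ saturation of coronas of non-$\sigma$-unital C*-algebras. The theorem is false as stated, even for abelian von Neumann algebras. We add one hypothesis on the ideal and give a short proof of the corrected statement, in which the Baire category theorem replaces all lower estimates of norms. The added hypothesis holds in each of the original applications, including the theorem of Farah and Hart on coronas of $\sigma$-unital algebras. We also show that the original statement is true for a von Neumann algebra exactly when its centre is finite dimensional.
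\end{abstract}
\maketitle

\section{Introduction}
Farah and Hart \cite{FH} introduced countable degree-$1$ saturation as a common source for several properties of corona algebras, and established it for the corona of every $\sigma$-unital C*-algebra. Eagle and Vignati proposed an extension that covers the quotient of a II$_\infty$ factor by its Breuer ideal. Their main theorem \cite[Theorems 1.1 and 3.8]{EV} makes the following assertion about an essential ideal $A$ of a unital C*-algebra $M$.
\begin{enumerate}
\item[$(\ast)$] \emph{If $1$ is the supremum of an increasing sequence $(g_n)$ of positive elements of $A$, and all bounded increasing sequences converge in $M$, then $M/A$ is countably degree-$1$ saturated.}
\end{enumerate}
In their proof, convergence means weak operator convergence to the supremum. We shall ask only that the suprema exist, that is, that $M$ be \emph{monotone $\sigma$-complete}. Other readings are treated in Remark \ref{rem:readings}.

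Assertion $(\ast)$ cannot be proved in this generality, because it is false: Proposition \ref{prop:counter} gives a counterexample with $M=\ell^\infty(\en^2)$. We repair it by assuming that $A$ is an \emph{$F_\sigma$ ideal}. This means that the set of elements at distance less than $1$ from $A$ is a countable union of sets closed under bounded convergence in the seminorms $x\mapsto\norm{xg_n}$ (Definition \ref{def:Fsigma}). Our main result, proved as Theorem \ref{thm:main}, reads as follows.

\begin{teo}\label{thm:A}
Let $A$ be an ideal of a unital C*-algebra $M$, and let $(g_n)$ be an increasing sequence of positive elements of $A$ with supremum $1$. Assume that $M$ is monotone $\sigma$-complete, or that $M$ is the multiplier algebra of $A$ and $(g_n)$ is an approximate identity. If $A$ is $F_\sigma$, then $M/A$ is countably degree-$1$ saturated.
\end{teo}

For types that consist of upper bounds, the $F_\sigma$ hypothesis is not needed. It is satisfied in all three corollaries that Eagle and Vignati draw from $(\ast)$, so these remain true (Corollaries \ref{cor:sigma} and \ref{cor:trace}). It is also automatic in factors, which lets us determine how much of $(\ast)$ survives for von Neumann algebras (Corollary \ref{cor:centre}).

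\begin{teo}\label{thm:B}
A von Neumann algebra $M$ satisfies $(\ast)$ for all its essential ideals if and only if the centre of $M$ is finite dimensional.
\end{teo}

The closest earlier proofs are those of Farah and Hart \cite{FH}, Voiculescu \cite{Voi}, and Eagle and Vignati \cite{EV}; see \cite[Chapter 15]{Farah} for a textbook account. They glue approximate solutions $y_j$ into a single element $\sum_jf_jy_jf_j$ by means of a quasicentral partition of unity, a device that goes back to Arveson \cite{Arv}. Upper bounds on norms pass to this sum easily. The work lies in the lower bounds. For these the $f_j$ are made to nearly attain prescribed quotient norms and to be orthogonal, or nearly so, when their indices are not adjacent, and then the quotient norm of the sum is estimated from below.

We keep the gluing and the easy upper bound, and remove the rest. A set $S\subseteq\en$ tells us at which indices to switch from one approximate solution to the next. If $S$ is finite, the glued element equals one of the approximate solutions modulo $A$, so its quotient norms are known. Since finite sets are dense in the Cantor space, a generic $S$ inherits the lower bounds.

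The $F_\sigma$ hypothesis is modelled on the theorem of Just and Krawczyk \cite{JK} on saturation of quotients of $\mathcal P(\en)$ by $F_\sigma$ ideals, which was extended to reduced products in \cite[Theorem 2.7]{FS}. Category arguments are also classical for ideals on $\en$ (see \cite{Tal}). We know of no earlier use of them to realize degree-$1$ types, and of no earlier correction of $(\ast)$.

\section{Countable degree-$1$ saturation}\label{section:Background}
This section fixes the terminology and lists the standard facts used in the proof.

\begin{Notation}
Ideals are closed and two-sided, and $\pi\colon M\to M/A$ is the quotient map. We write $C_{\leq1}$ for the closed unit ball of a C*-algebra $C$, and $\ell^\infty(C)$ for the C*-algebra of bounded sequences $\bx=(x_j)_{j\in\en}$ in $C$. The power set $\mathcal P(\en)$ carries the compact metrizable topology of $2^{\en}$.
\end{Notation}

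A \emph{degree-$1$ polynomial} over a unital C*-algebra $C$ is a finite sum of terms $bx_kc$, $bx_k^*c$ and $b$, with coefficients $b,c\in C$ and variables from $\overline x=(x_k)_{k\in\en}$.

\begin{defin}[\cite{FH}]
A \emph{type} is a sequence of conditions $\norm{P_n(\overline x)}\in K_n$, where $P_n$ is a degree-$1$ polynomial over $C$ and $K_n\subseteq\mathbb R$ is compact. It is \emph{consistent} if any finitely many of its conditions can be met, up to any positive error, by a sequence from $C_{\leq1}$. It is \emph{realized} if one sequence from $C_{\leq1}$ meets all of them exactly. The algebra $C$ is \emph{countably degree-$1$ saturated} if every consistent type is realized.
\end{defin}

By passing to a diagonal subsequence of approximate solutions, we see that a type is consistent if and only if there are $\overline y_m\in(C_{\leq1})^{\en}$, for $m\in\en$, such that for every $n$
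\begin{equation}\label{eq:limits}
r_n=\lim_{m\to\infty}\norm{P_n(\overline y_m)}\quad\text{exists and belongs to }K_n.
\end{equation}

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}[(a)]
\item\label{f:qc} An ideal $J$ of a separable C*-algebra $B$ has an increasing approximate identity $(u_i)_{i\in\en}$ of positive contractions such that $\norm{[u_i,b]}\to0$ for all $b\in B$ \cite[\S1]{Arv}.
\item\label{f:RD} A unital positive linear map between C*-algebras is contractive \cite{RD}.
\item\label{f:lift} Every element of a quotient C*-algebra has a lift of the same norm.
\end{enumerate}
\end{fact}

If $A$ is essential in $M$, then a self-adjoint $u\in M$ is positive as soon as $a^*ua\geq0$ for all $a\in A$. Hence the strict limit of an increasing sequence in $M$, when it exists, is the supremum of that sequence.

\section{Quotients by $F_\sigma$ ideals}\label{section:Main}
We first show that $(\ast)$ needs a further hypothesis, and then prove the corrected theorem and its corollaries.

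\subsection*{A counterexample}
The example is an operator algebra version of the familiar ideal $\emptyset\times\mathrm{Fin}$ on $\en^2$.

\begin{prop}\label{prop:counter}
Let $M$ be a von Neumann algebra with infinite dimensional centre, such as $\ell^\infty(\en^2)$. Then $M$ has an essential ideal $A$ that contains projections $g_n$ increasing strongly to $1$, and such that $M/A$ is not countably degree-$1$ saturated.
\end{prop}
\begin{proof}
Choose nonzero orthogonal central projections $z_{k,l}$, for $k,l\in\en$, with sum $1$. Put
\[A=\set{x\in M:\lim_{l\to\infty}\norm{xz_{k,l}}=0\text{ for every }k},\qquad g_n=\sum_{k,l\leq n}z_{k,l}.\]
The ideal $A$ contains the $g_n$, so it is essential. Let $p_k=\sum_lz_{k,l}$ and $h=\sum_k2^{-k}p_k$. The type
\[\norm{x}=1,\qquad\norm{\pi(h)x}=0\]
is consistent, because $\norm{\pi(p_k)}=1$ and $\norm{hp_k}=2^{-k}$. It is not realized: for $y\in M$ we have $\norm{hyz_{k,l}}=2^{-k}\norm{yz_{k,l}}$, so $hy\in A$ implies $y\in A$.
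\end{proof}

\begin{remark}
The step of \cite{EV} that fails is the lower estimate in item (10) of their Lemma 3.7. Take $M=\ell^\infty(\en^2)$ with its minimal projections $z_{k,l}$, and apply that lemma with $p_n\in F_n$. Its item (6) yields $x_n=z_{n,l(n)}$ with $\norm{x_nf_n^2}\to1$. Item (10) then asserts that $\sum_nx_nf_n^2$ has quotient norm at least $1$, whereas this element lies in $A$.
\end{remark}

\subsection*{The corrected theorem}
In this subsection $A$ is an ideal of a unital C*-algebra $M$, and $(g_n)$ is an increasing sequence of positive elements of $A$ with supremum $1$. We assume that one of the following holds:
\begin{enumerate}[(i)]
\item\label{case:mon} $M$ is monotone $\sigma$-complete;
\item\label{case:mult} $M$ is the multiplier algebra of $A$, and $(g_n)$ is an approximate identity for $A$.
\end{enumerate}
Observe that for $z\in M$,
\begin{equation}\label{eq:ann}
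zg_n=0\text{ for all }n\quad\Longrightarrow\quad z=0.
\end{equation}
Indeed, we may assume $\norm z\leq1$. Then $z^*z$ and $g_n$ are orthogonal positive contractions, so $g_n\leq1-z^*z$ for all $n$, and hence $1\leq1-z^*z$.

\begin{defin}\label{def:Fsigma}
A sequence $(x_i)$ in $M$ \emph{converges locally} to $x\in M$ if it is bounded and $\lim_i\norm{(x_i-x)g_n}=0$ for every $n$. The ideal $A$ is \emph{$F_\sigma$} (with respect to $(g_n)$) if
\[\set{x\in M:\norm{\pi(x)}<1}=\bigcup_{k\geq1}L_k\]
for some sets $L_k$ that are closed under local convergence.
\end{defin}

The next lemma is the usual gluing construction. It contains no lower estimate and does not use Definition \ref{def:Fsigma}.

\begin{Lemma}\label{lem:glue}
Let $F_0\subseteq F_1\subseteq\cdots$ be finite subsets of $M$ with union $F$. There is a unital positive linear map $\Psi\colon\ell^\infty(M)\to M$ such that:
\begin{enumerate}[(a)]
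\item\label{g:ideal} $\Psi(\bx)\in A$ whenever $x_j\in F_j\cap A$ for all large $j$;
\item\label{g:mod} $b\Psi(\bx)c-\Psi(b\bx c)\in A$ for all $\bx$ and all $b,c\in F$;
\item\label{g:cont} if $(\bx^i)_{i\in\en}$ is bounded in $\ell^\infty(M)$, and for each $j$ we have $x^i_j=x_j$ for all large $i$, then $\Psi(\bx^i)$ converges locally to $\Psi(\bx)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $B$ be the C*-algebra generated by $F$ and the $g_n$, and let $J=A\cap B$. Put $e_0=0$, let $(e_j)_{j\geq1}$ be a subsequence of the approximate identity of $J$ given by Fact \ref{fact}\ref{f:qc}, and put $f_j=(e_{j+1}-e_j)^{1/2}$. If the subsequence is sparse enough, then for all $j\geq1$
\begin{equation}\label{eq:f}
\norm{[f_j,b]}\leq2^{-j}\quad(b\in F_j),\qquad\norm{f_ja}\leq2^{-j}\quad(a\in F_j\cap A).
\end{equation}
The first inequality can be arranged because the square root is a uniform limit of polynomials on $[0,1]$, and the second because $\norm{f_ja}^2\leq\norm{a^*(1-e_j)a}$.

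Suppose that $0\leq x_j\leq1$ for all $j$, and let $s_n=\sum_{j<n}f_jx_jf_j$. Then $0\leq s_m-s_n\leq1-e_n$ for $m\geq n$. The sequence $(s_n)$ has a supremum $s\in M$. In case \ref{case:mon} this is the hypothesis. In case \ref{case:mult}, $(e_n)$ is an approximate identity for $A$, so $(s_n)$ is strictly Cauchy and $s$ is its strict limit. In both cases $0\leq s-s_n\leq1-e_n$, and so
\[\norm{(s-s_n)a}^2\leq\norm{a^*(1-e_n)a}\longrightarrow0\qquad(a\in J).\]
Splitting an arbitrary $\bx\in\ell^\infty(M)$ into four positive parts, we obtain $\Psi(\bx)\in M$ such that
\begin{equation}\label{eq:Psi}
\Psi(\bx)a=\sum_jf_jx_jf_ja\qquad(a\in J).
\end{equation}
For each $a$ the series converges in norm, uniformly for $\bx$ in a bounded set. Taking $a=g_n$ gives \ref{g:cont}. By \eqref{eq:ann}, equation \eqref{eq:Psi} determines $\Psi(\bx)$. Thus $\Psi$ is linear and unital, and it is positive by construction.

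In the situations of \ref{g:ideal} and \ref{g:mod} respectively, \eqref{eq:f} shows that the series
\[\sum_jf_jx_jf_j\qquad\text{and}\qquad\sum_j(bf_jx_jf_jc-f_jbx_jcf_j)\]
converge absolutely in $A$. By \eqref{eq:Psi}, \eqref{eq:ann} and $cJ\subseteq J$, their sums are $\Psi(\bx)$ and $b\Psi(\bx)c-\Psi(b\bx c)$.
\end{proof}

\begin{teo}\label{thm:main}
Assume \ref{case:mon} or \ref{case:mult}. Then $M/A$ realizes every consistent type in which each $K_n$ is an interval with left endpoint $0$. If $A$ is $F_\sigma$, then $M/A$ is countably degree-$1$ saturated.
\end{teo}
\begin{proof}
Take a consistent type over $M/A$, and lift the polynomials and approximate solutions in \eqref{eq:limits} using Fact \ref{fact}\ref{f:lift}. We get degree-$1$ polynomials $Q_n$ over $M$ and sequences $\overline y_m=(y_{k,m})_k$ from $M_{\leq1}$ such that the elements $b_{n,m}=Q_n(\overline y_m)$ satisfy
\[\lim_m\norm{\pi(b_{n,m})}=r_n\in K_n.\]
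Choose $a_{n,m}\in A$ with $\norm{b_{n,m}-a_{n,m}}=\norm{\pi(b_{n,m})}$. Let $F_j$ consist of $0$, $1$, the coefficients of $Q_n$, and the elements $a_{n,m}$ and $b_{n,m}$, for $n,m\leq j$. Let $\Psi$ be given by Lemma \ref{lem:glue}. It preserves adjoints, and it is contractive by Fact \ref{fact}\ref{f:RD}.

For $S\subseteq\en$ let $S(j)=\abs{\set{i\in S:i<j}}$, so that $S(j)\leq j$. Define
\[x_{k,S}=\Psi\big((y_{k,S(j)})_j\big)\in M_{\leq1},\qquad w_{n,S}=\Psi\big((b_{n,S(j)})_j\big),\]
and let $\overline x_S=(x_{k,S})_k$. Applying Lemma \ref{lem:glue}\ref{g:mod} to each term of $Q_n$ gives
\[\pi(Q_n(\overline x_S))=\pi(w_{n,S}).\]

Suppose that $S$ is infinite. By Lemma \ref{lem:glue}\ref{g:ideal}, $\pi(w_{n,S})$ does not change if we subtract $a_{n,S(j)}$ from each $b_{n,S(j)}$ and then replace finitely many entries by $0$. Since $\Psi$ is contractive and $S(j)\to\infty$,
\begin{equation}\label{eq:upper}
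\norm{\pi(w_{n,S})}\leq\limsup_j\norm{\pi(b_{n,S(j)})}=r_n.
\end{equation}
This proves the first assertion.

Suppose that $S$ is finite. Then $b_{n,S(j)}=b_{n,\abs S}$ for all large $j$, so parts \ref{g:ideal} and \ref{g:mod} of the lemma, together with $\Psi(1)=1$, give
\begin{equation}\label{eq:finite}
\pi(w_{n,S})=\pi(b_{n,\abs S}).
\end{equation}

Now let $A$ be $F_\sigma$. For $n\in\en$ and rational $t$ with $0<t<r_n$, consider
\[E_{n,t}=\set{S:\norm{\pi(w_{n,S})}<t}=\bigcup_k\set{S:t^{-1}w_{n,S}\in L_k}.\]
Each set in the union is closed in $\mathcal P(\en)$ by Lemma \ref{lem:glue}\ref{g:cont}. By \eqref{eq:finite}, there is $N$ such that $E_{n,t}$ contains no finite set with more than $N$ elements. Such finite sets are dense in $\mathcal P(\en)$, so $E_{n,t}$ is meagre. The countable family of all finite sets is meagre too. By the Baire category theorem, some infinite $S$ lies in none of the $E_{n,t}$. For this $S$, inequality \eqref{eq:upper} is an equality for every $n$, so $\pi(\overline x_S)$ realizes the type.
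\end{proof}

\subsection*{Applications}
We begin with the theorem of Farah and Hart \cite[Theorem 1.4]{FH}, which is \cite[Corollary 3.9]{EV}.

\begin{Cor}\label{cor:sigma}
Let $A$ be a $\sigma$-unital essential ideal of a unital C*-algebra $M$. If $M$ is the multiplier algebra of $A$, or is monotone $\sigma$-complete, then $M/A$ is countably degree-$1$ saturated.
\end{Cor}
\begin{proof}
Let $(g_n)$ be an increasing approximate identity for $A$. It converges strictly to $1$, so its supremum is $1$. Put
\[L_k=\set{x\in M:\norm{x(1-g_k)}\leq1-1/k}.\]
Since $\norm{x(1-g_k)}\geq\norm{\pi(x)}$, with equality in the limit, these sets have the required union. If $x_i\to x$ locally, then $x_ia\to xa$ in norm for all $a\in A$. As $A$ is essential, $\norm z=\sup_{a\in A_{\leq1}}\norm{za}$ for all $z\in M$. Hence each $L_k$ is closed under local convergence, and Theorem \ref{thm:main} applies.
\end{proof}

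\begin{remark}\label{rem:readings}
One could read ``converge'' in $(\ast)$ as referring to the strict or the norm topology, although this excludes the II$_\infty$ example. Then $M$ is monotone $\sigma$-complete and $(g_n)$ is an approximate identity for $A$. Under those readings Corollary \ref{cor:sigma} proves $(\ast)$ in full.
\end{remark}

In a von Neumann algebra $g_n\to1$ strongly, so local convergence implies strong convergence. We use the elementary theory of projections and traces from \cite[Chapter V]{Tak}. The next result contains \cite[Corollaries 3.10 and 3.11]{EV}, where, as in \cite[Chapter 1]{Vig}, we understand $\sigma$-finiteness as a property of the trace.

\begin{Cor}\label{cor:trace}
Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra $M$, and let $A$ be the ideal generated by the projections of finite trace. If a sequence $(g_n)$ of such projections increases to $1$, then $M/A$ is countably degree-$1$ saturated. This applies to $M=N\,\overline\otimes\,\mathcal B(\ell^2)$ for every II$_1$ factor $N$.
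\end{Cor}
\begin{proof}
The set $D_k=\set{z\in M:\norm z\leq k,\ \tau(z^*z)\leq k}$ is convex. It is strongly closed, because $\tau(z^*z)=\sup_n\tau(g_nz^*zg_n)$ and each $\tau(g_n\,\cdot\,g_n)$ is a normal functional. Hence $D_k$ is weak operator compact, and so is
\[L_k=D_k+(1-1/k)M_{\leq1}.\]
The $D_k$ increase to a norm dense subset of $A$, so the $L_k$ witness that $A$ is $F_\sigma$.
\end{proof}

\begin{Cor}\label{cor:centre}
For a von Neumann algebra $M$ the following are equivalent:
\begin{enumerate}[(1)]
\item $M/A$ is countably degree-$1$ saturated whenever the ideal $A$ contains an increasing sequence $(g_n)$ of positive elements with supremum $1$;
\item the centre of $M$ is finite dimensional.
\end{enumerate}
\end{Cor}
\begin{proof}
Proposition \ref{prop:counter} shows that (1) implies (2). For the converse, note that countable degree-$1$ saturation passes to finite direct sums: in \eqref{eq:limits}, take a subsequence along which the norms converge in each summand, and realize the resulting types separately. So we may assume that $M$ is a factor and $A\neq M$.

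The projections of $A$ generate $A$, and they are closed under finite joins and Murray--von Neumann subequivalence $\precsim$. Let $p_n$ be the join of the spectral projections of $g_0,\dots,g_n$ for $(2^{-n},\infty)$. Then $p_n\in A$ and $p_n$ increases to $1$.

Suppose that all projections of $A$ are finite. Then $M$ is semifinite. Every finite projection of $M$ is a finite sum of projections subequivalent to a given nonzero projection of $A$, and so belongs to $A$. Thus Corollary \ref{cor:trace} applies.

Otherwise we may enlarge the $p_n$ so that all of them are infinite. An infinite projection $p$ in a factor is the sum of countably infinitely many orthogonal copies of itself. Hence, for any sequence of projections $(q_i)$,
\begin{equation}\label{eq:join}
q_i\precsim p\text{ for all }i\quad\Longrightarrow\quad\textstyle\bigvee_iq_i\precsim p.
\end{equation}
Every projection $q\in A$ satisfies $q\precsim p_k$ for some $k$. If not, comparison gives $p_k\precsim q$ for all $k$, so $1\precsim q$ by \eqref{eq:join}, and $A=M$. Put
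\[L_k=\set{x\in M:\norm{x(1-q)}\leq1-1/k\text{ for some projection }q\precsim p_k}.\]
Elements of $L_k$ have quotient norm less than $1$. Conversely, if $\norm{\pi(x)}<t<1$, then the spectral projection of $\abs x$ for $(t,\infty)$ lies in $A$, so $x\in L_k$ for large $k$. Finally, let $x_i\in L_k$ have witnesses $q_i$ and converge strongly to $x$. By \eqref{eq:join}, $\bigvee_iq_i$ witnesses $x\in L_k$. So $A$ is $F_\sigma$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Conclusions and questions}
The hypotheses of $(\ast)$ suffice for upper bounds on norms, and only the lower bounds need more. We do not claim that the $F_\sigma$ condition is necessary for an individual quotient to be saturated. The type in Proposition \ref{prop:counter} points to a condition that is necessary. If $h$ is a positive noninvertible element of a unital C*-algebra, then the type $\norm x=1$, $\norm{hx}=0$ is consistent by functional calculus. In a countably degree-$1$ saturated algebra, $h$ is therefore a zero divisor. We do not know whether this is the only obstruction.

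\begin{Question}
Let $M$ and $A$ satisfy the hypotheses of $(\ast)$, and suppose that every positive noninvertible element of $M/A$ is a zero divisor. Must $M/A$ be countably degree-$1$ saturated?
\end{Question}

\end{document}
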